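# TREE EXPANSIONS FOR FEYNMAN–KAC PARTICLE MODELS UNDER NECESSARY AND SUFFICIENT MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Del Moral, Patras and Rubenthaler expanded the law of a block of $q$ Feynman–Kac particles in powers of $1/N$, for potentials bounded above and away from zero. We remove both bounds. The laws of the ancestral lines have an expansion of order $k$ if and only if the Feynman–Kac semigroup, applied to the unit function, has finite moments of order $k+1$. For $k\ge2$, the remainder after $k$ terms is at most $C_k(q^2\Theta_k/N)^k$, where $\Theta_k$ is an explicit function of these moments and $C_k$ depends only on $k$. This bound is sharp, and its analogue for $k=1$ is false. For genealogical trees, we also find the exact order of the remainder, whatever the tails of the potentials.

**0. Introduction.** Consider $N$ particles that move as a Markov chain and reproduce, at every step, in proportion to a potential function. Such populations approximate conditional distributions in filtering, rare event simulation and quantum Monte Carlo [5]. Reproduction creates common ancestors, so the particles are both biased and dependent. The law $\mathbb P^N_{n,q}$ of $q$ particles at time $n$ records these two effects.

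Del Moral, Patras and Rubenthaler ([9], Theorems 1.5 and 4.12) expanded this law, and its unnormalized version, to any order in $1/N$, with coefficients indexed by forests. Their potentials are bounded above and away from zero, which excludes hard obstacles, Gaussian likelihoods and exponential changes of measure. The lower bound controls their remainder. The upper bound ensures that the particle normalizing constants have the high moments used in the proof.

Sharp first-order estimates appear in [6, 2]; see also [12]. Del Moral, Kohn and Patras [8] obtained expansions of any order, with explicit dependence on the horizon, for systems with a frozen trajectory. They also use bounded potentials, and express the expectation that this assumption can be relaxed. Lyapunov conditions give variance and $\mathbb L_p$ bounds on noncompact spaces [14, 7]. For a single selection step with unbounded weights, the bias is bounded in [1], and its leading term is obtained in [4] under a condition of order $2+\epsilon$ and an inverse moment condition.

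The present article determines exactly when the expansion of [9] holds. Theorem 1.3 gives a necessary and sufficient condition at every order, integer or not. Theorem 1.4 bounds the remainder under the same condition, with a constant independent of the model, the horizon and the block size. Theorem 1.5 gives matching upper and lower bounds at a fixed horizon. To our knowledge, these results are new.

Under the minimal condition, forests of high degree may have infinite mass, so the exact formula of [9] is unavailable. We instead expand one coalescence at a time, in a system stopped when a time average of its squared mass becomes large. The forest measures and the expansion of the denominator around 1 come from [9]. Iterated backward expansions are standard in weak error analysis [3]. The truncated moments in Theorem 1.5 are modeled on the bounds of Osipov and Hall for independent sums [13, 10].

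Section 1 describes the models and states the results. Section 2 studies forest measures. Section 3 proves the nonasymptotic estimate, and Section 4 derives the other two theorems. The last section collects consequences, examples and the counterexample at order one.

*Notation.* We set $[e]=\{1,\dots,e\}$ and $(N)_p=N(N-1)\cdots(N-p+1)=\sum_r s(p,r)N^r$. The Stirling numbers satisfy $|s(p,p-i)|\le\binom p2^i$. For a partition $P$ of $[e]$ with $|P|$ blocks, we put $c(P)=e-|P|$. At most $e^{2c}$ partitions have $c(P)=c$. The symbol $\|\cdot\|$ denotes the uniform norm of a function or the total variation norm of a measure, and $\mu(f;A)=\mu(f1_A)$.

**1. Feynman–Kac models and their expansions.**

1.1. *Definitions.* Fix a horizon $n\ge1$. Let $\eta_0$ be a probability measure on $E_0$, let $M_l$ be Markov kernels between measurable spaces $E_{l-1}$ and $E_l$, and let $G_l:E_l\to[0,\infty)$ be measurable. Set
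$$Q_{l+1}(x,dy)=G_l(x)M_{l+1}(x,dy),\qquad Q_{l,m}=Q_{l+1}\cdots Q_m,\qquad \gamma_m=\eta_0Q_{0,m}.$$
Our only standing assumption is that $0<\gamma_m(1)<\infty$ for $m\le n$, so that $\eta_m=\gamma_m/\gamma_m(1)$ exists. For $l\le m\le n$, define
$$h_{l,m}=\frac{Q_{l,m}(1)}{\eta_lQ_{l,m}(1)},\qquad H_l=\max_{l\le m\le n}h_{l,m}\ge1 .$$
Multiplying $G_l$ by a constant changes neither these objects nor the particles. We therefore normalize so that $\gamma_m=\eta_m$ and $h_{l,m}=Q_{l,m}(1)$.

DEFINITION 1.1. Condition $(\mathcal M_k)$ means that $\eta_l(h_{l,m}^{k+1})<\infty$ for all $l<m\le n$. For $k\geq1$, we set
$$\Theta_k=\sum_{l<n}\ \max_{l\le m\le n}\eta_l\big(h_{l,m}^{k+1}\big)^{1/k}.$$

Condition $(\mathcal M_0)$ always holds. Since $h_{l,m}\,d\eta_l$ is a probability measure, we have $n\le\Theta_1\le\Theta_2\le\cdots$.

1.2. *Particle models.* Put $\mu_0=\eta_0$ and $\rho_l=\mu_l(1)$. Let $\mathcal F_l$ be generated by the particles at times before $l$. Given $\mathcal F_l$, the particles $\xi^1_l,\dots,\xi^N_l$ are independent with law $\mu_l/\rho_l$, and
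$$\gamma_l^N=\frac{\rho_l}{N}\sum_{i=1}^N\delta_{\xi^i_l},\qquad \mu_{l+1}=\gamma^N_lQ_{l+1}.$$
If $\rho_l=0$, the system is extinct and all later measures are zero. For positive potentials, this is the model of [9]. For $q\le N$, the block law is
$$\mathbb P^N_{m,q}(F)=\mathbb E\big[F(\xi_m^1,\dots,\xi_m^q);\rho_m>0\big]=\mathbb E\big[\rho_m^{-q}\mu_m^{\otimes q}(F);\rho_m>0\big].$$
For $f\in\mathbb L_1(\eta_m)$, the sequence $\mu_l(Q_{l,m}f)$, $l\le m$, is a martingale. In particular $\mathbb E\mu_l=\eta_l$, so $\eta_l$-null sets can be ignored.

The *historical model* is obtained by replacing each state by the path leading to it. Its particles are the ancestral lines. The *labeled model* is the historical model of the chain in which every state carries a fresh uniform label in $[0,1]$. A block of labeled lines determines its genealogical tree. Neither construction changes the distribution of $(h_{l,m})_m$ under $\eta_l$.

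1.3. *Expansion formulas.* For a partition $P$ of $[e]$, let $a_P(i)$ be the least element of the block containing $i$. Put
$$D_PK(x_1,\dots,x_e)=K(x_{a_P(1)},\dots,x_{a_P(e)}),\qquad L_t=\sum_{P:\,c(P)\le t}s(|P|,e-t)D_P .$$
A sequence $\mathbf P=(P_0,\dots,P_{m-1})$ is a *forest* of width $e$ and degree $\sum_lc(P_l)$. Its measure is
$$\Delta^{\mathbf P}=\eta_0^{\otimes e}D_{P_0}Q_1^{\otimes e}\cdots D_{P_{m-1}}Q_m^{\otimes e}.$$
We also set
$$\mathbb T^j_{m,e}=\sum_{t_0+\dots+t_{m-1}=j}\eta_0^{\otimes e}L_{t_0}Q_1^{\otimes e}\cdots L_{t_{m-1}}Q_m^{\otimes e}.$$
This is a linear combination of forest measures of degree at most $j$, in which those of degree $j$ have coefficient 1.

Sorting $e$-tuples of particles by their coincidences gives
$$\mathbb E\big[(\gamma_l^N)^{\otimes e}\mid\mathcal F_l\big]=N^{-e}\sum_P(N)_{|P|}\,\mu_l^{\otimes e}D_P.$$
For bounded potentials, iteration yields the formula of [9], Theorem 1.5, in the form
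$$\mathbb E\mu_m^{\otimes e}=\sum_{\mathbf P}\prod_{l<m}\frac{(N)_{|P_l|}}{N^e}\,\Delta^{\mathbf P}=\sum_jN^{-j}\mathbb T^j_{m,e}.\tag{1.1}$$

Under $(\mathcal M_j)$, the map $e\mapsto\mathbb T^j_{m,e}(F\otimes1^{\otimes(e-q)})$, $e\ge q$, is a polynomial of degree at most $2j$ (Lemma 2.2). As in the replica method of statistical physics, we evaluate it at $e=0$.

DEFINITION 1.2. We denote this value by $\partial^j\mathbb P_{m,q}(F)$. Equivalently, for any integer $r>2j$,
$$\partial^j\mathbb P_{m,q}(F)=\sum_{a=1}^{r}(-1)^{a-1}\binom ra\,\mathbb T^j_{m,aq}\big(F\otimes1^{\otimes(a-1)q}\big).\tag{1.2}$$

In particular, $\partial^0\mathbb P_{m,q}=\eta_m^{\otimes q}$. We can now state the main results.

THEOREM 1.3. *If $(\mathcal M_k)$ holds, then for all $m\le n$ and $q\ge1$,*
$$\Big\|\mathbb P^N_{m,q}-\sum_{j\le k}N^{-j}\partial^j\mathbb P_{m,q}\Big\|=o(N^{-k}).\tag{1.3}$$
*For the historical model, any fixed $q\ge1$ and any real $\alpha>0$, the following are equivalent.*

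(i) *For every $m\le n$, there are finite signed measures $\nu_{j,m}$ such that*
$$\Big\|\mathbb P^N_{m,q}-\sum_{0\le j<\alpha}N^{-j}\nu_{j,m}\Big\|=O(N^{-\alpha}).$$

(ii) *For all $l<m\le n$, we have $\eta_l(h_{l,m}^{\alpha+1})<\infty$ if $\alpha$ is an integer, and $\eta_l(h_{l,m}>t)=O(t^{-\alpha-1})$ otherwise.*

Differentiability up to order $k$, in the sense of [9], Definition 0.1, follows from (1.3) and implies (i) with $\alpha=k$. For ancestral lines, it is therefore equivalent to $(\mathcal M_k)$. By uniqueness, (1.2) agrees with the coefficients of [9], Theorem 4.12, whenever that theorem applies.

THEOREM 1.4. *For every integer $k\ge2$, there is a constant $C_k$, depending only on $k$, such that for every model satisfying $(\mathcal M_k)$, every $n$ and all $1\le q\le N$,*
$$\Big\|\mathbb P^N_{n,q}-\sum_{j<k}N^{-j}\partial^j\mathbb P_{n,q}\Big\|\le C_k\Big(\frac{q^2\Theta_k}{N}\Big)^k .$$

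THEOREM 1.5. *Let $k\ge0$, assume $(\mathcal M_k)$, and put*
$$\mathcal R_k(N)=\max_{m\le n}\Big\|\mathbb P^N_{m,q}-\sum_{j\le k}N^{-j}\partial^j\mathbb P_{m,q}\Big\|,$$
$$\mathcal E_k(N)=N^{-k}\sum_{l<n}\eta_l\big(H_l^{k+1}\min(1,H_l/N)\big).$$
*Then $\mathcal R_k(N)=O(\mathcal E_k(N))$. For the labeled model with $q\ge k+2$, we also have $\mathcal E_k(N)=O(\mathcal R_k(N))$. The implied constants may depend on the model and on $n,q,k$.*

REMARK 1.6. The converse statements cannot hold for terminal states alone. If the potentials are positive and $M_m(x,\cdot)$ does not depend on $x$, then $\mathbb P^N_{m,q}=\eta_m^{\otimes q}$, whatever the moments.

**2. Forest measures.**

2.1. *The mass of a tree.* We draw $\mathbf P$ with vertices $(l,i)$, where $l\le m$ and $i\in[e]$. The parent of $(l+1,i)$ is $(l,a_{P_l}(i))$. The measure $\Delta^{\mathbf P}$ places $\eta_0$ on each root and a kernel $Q_l$ on each edge, so its mass is the product of the masses of its trees. A tree with $j+1$ leaves contributes $j$ to the degree. A tree with one leaf has mass 1.

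LEMMA 2.1. *Let $\lambda_0,\dots,\lambda_n>0$ and $g_l=\sum_{m=l}^n\lambda_mh_{l,m}$. A tree with $j+1\ge2$ leaves, at levels $m_0,\dots,m_j$, has mass at most*
$$(\lambda_{m_0}\cdots\lambda_{m_j})^{-1}\sum_{l\le n}\eta_l(g_l^{j+1}).$$
*In particular, a forest of degree $j\geq1$ has mass at most $C_{n,j}\Theta_j^j$.*

PROOF. Let $v_l=\sum_{p=l}^nQ_{l,p}(g_p^{j+1})$. Then $Q_{l+1}g_{l+1}\le g_l$, $Q_{l+1}v_{l+1}\le v_l$ and $g_l^{j+1}\le v_l$. Give each leaf at level $m$ the weight $\lambda_m$.

We claim that the weighted integral of a subtree with $i+1$ leaves, as a function of its root at level $l$, is at most $g_l^{1-i/j}v_l^{i/j}$. This holds for a single leaf. It survives the addition of an edge below the root, by Hölder's inequality. It survives the joining of two subtrees at their roots, because $g_l^{1+1/j}\le v_l^{1/j}$. Taking $i=j$ and $l=0$ proves the first assertion. For the second, take all $\lambda_m=1$. □

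2.2. *Truncated models.* Let $G^R_l=G_l1_{H_l\le R}$. These potentials are bounded, since $G_l=h_{l,l+1}$. We mark the associated objects with a superscript $R$, and write $\partial_R^j\mathbb P_{m,q}$ for the coefficients of the renormalized truncated model. We have
$$\gamma_m^R\le\eta_m,\qquad 1-\gamma_m^R(1)\le\sum_{l<n}\eta_l(H_l;H_l>R).\tag{2.1}$$
We always take $R$ so large that $\gamma_m^R(1)\ge1/2$ for all $m\le n$. Then
$$\eta_l^R\le2\eta_l,\qquad h^R_{l,m}\le2h_{l,m}1_{H_l\le R}\quad(l<m).\tag{2.2}$$

LEMMA 2.2. *Under $(\mathcal M_j)$, for bounded $F$, the map $e\mapsto\mathbb T^j_{m,e}(F\otimes1^{\otimes(e-q)})$ is a polynomial of degree at most $2j$. Moreover, $\|\partial^j_R\mathbb P_{m,q}-\partial^j\mathbb P_{m,q}\|\to0$ as $R\to\infty$.*

PROOF. Suppose first that the potentials are bounded. By (1.1), the forward difference of order $2j+1$ of this map is the coefficient of $N^{-j}$ in the polynomial
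$$\mathbb E\big[\mu_m^{\otimes q}(F)\,\rho_m^{e-q}(\rho_m-1)^{2j+1}\big].$$
Each term of $\rho_m-1=\sum_{l<m}(\gamma_l^N-\mu_l)(h_{l,m})$ is, conditionally, a centered average of $N$ bounded independent variables. The polynomial is thus $O(N^{-j-1/2})$, and the coefficient vanishes.

In general, the forest measures of degree at most $j$ built from $G^R$ increase to those built from $G$, which are finite by Lemma 2.1. Renormalization multiplies them by $\gamma_m^R(1)^{-e}\to1$. Both claims follow. □

2.3. *Labeled forests.* For $q$ labeled lines, let $\kappa$ be $q$ minus the number of distinct labels at time 0.

LEMMA 2.3. *Assume $(\mathcal M_j)$. In the labeled model, $\partial^j\mathbb P_{m,q}$ vanishes on $\{\kappa>j\}$. On $\{\kappa=j\}$, it agrees with the sum of the positive measures $\Delta^{\mathbf P}$ of width $q$ and degree $j$.*

PROOF. Under a forest measure of width $e\ge q$, two lines share their initial label exactly when they belong to the same tree. Hence $\kappa$ is at most the degree. If equality holds, only ancestors of the first $q$ terminal vertices take part in coalescences. These ancestors have indices in $[q]$, so the last $e-q$ trees have mass 1. The polynomial in Definition 1.2 is then constant. □

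**3. Nonasymptotic expansions.** This section proves Theorem 1.4. We fix $k\ge2$, and $C$ denotes constants depending only on $k$. Conditioning on $\mathcal F_l$ is written $\mathbb E_l$ or $\mathbb P_l$.

3.1. *Weights.* Set
$$d=2kq,\qquad w_l=\max_{l\le m\le n}\eta_l(h_{l,m}^{k+1})^{1/k},\qquad\pi_l=\frac{w_l}{\Theta_k},\qquad\delta=\frac{d^2\Theta_k}N .$$
Thus $w_l\ge1$, $\sum_{l<n}\pi_l=1$ and $d^2/N=\pi_l\delta/w_l$. We must bound the remainder by $C\delta^k$.

For $l<n$ and a nonempty set $S\subset\{l,\dots,n\}$ with at most $k$ elements, define the functions
$$h_{l,S}=\max_{m\in S}h_{l,m},\qquad y_{l,S}=\delta^k\sum_{m\in S}h_{l,m}\Big(1+\frac{h_{l,m}^k}{w_l^k}\Big),\qquad z_{l,S}=\frac{d\rho_l}Nh_{l,S},$$
and the random variables
$$Y_{l,S}=\delta^k+\mu_l(y_{l,S}),\qquad b_l=\pi_l(1+\rho_l^2),\qquad\varepsilon_{l,S}=b_l^{1-1/k}(\pi_lY_{l,S})^{1/k}.$$
We write $m$ for $S=\{m\}$, put $X_{l,m}=\mu_l(h_{l,m})$, and omit indices that are fixed. Note that $\eta_l(y_{l,S})\le2|S|\delta^k$, and that
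$$h_{l,S}^{1/k}\,\frac\delta{w_l}\max(1,h_{l,S})\le y_{l,S}^{1/k}.\tag{3.1}$$
Since $k\ge2$, we have $\rho\le(1+\rho^2)^{1-1/k}$. Consequently,
$$\pi_l\rho_lY^{1/k}\le\varepsilon,\qquad d^2/N\le\varepsilon.\tag{3.2}$$

Let $m\in S$, let $u\ge0$ be a function, and let $\theta,t\ge0$ satisfy $\theta+t/k\le1$. As $z=d^{-1}\pi_l\rho_l\,\delta h_{l,S}/w_l$, Hölder's inequality, (3.1) and (3.2) give
$$\mu_l\big(h_{l,m}^{1-\theta}u^\theta z^t\big)\le d^{-t}\varepsilon^t\,X_{l,m}^{1-\theta-t/k}\mu_l(u)^\theta.\tag{3.3}$$
In the same way,
$$N\,\mathbb E_l\,z(\xi_l^1)^{k+1}=d\,\mu_l(h_{l,S}z^k)\le\varepsilon^k=b_l^{k-1}\pi_lY.\tag{3.4}$$

3.2. *A class of functions stable under coalescence.*

DEFINITION 3.1. Let $0\le j<k$. Let $S\subset\{p,\dots,n\}$ have at most $j+1$ elements, and let $u\ge0$ satisfy $\eta_p(u)\le2kj\delta^k$. A function $K$ on $E_p^e$, with $1\le e\le d$, has *type $(j,S,u)$ at time $p$* if
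$$|K(x)|\le\prod_{i=1}^eh_{p,m_i}(x_i)^{1-\theta_i}u(x_i)^{\theta_i}$$
for some $m_i\in S$ and $\theta_i\ge0$ with $\sum_i\theta_i=j/k$. Here $0^0=1$.

For such a function and $l\le p$, put $K_l=Q_{l,p}^{\otimes e}K$ and $u_l=Q_{l,p}u$. By Hölder's inequality, $K_l$ has type $(j,S,u_l)$ at time $l$.

For a block $\beta$ of a partition $P$, let $\theta_\beta=\sum_{i\in\beta}\theta_i$, $m_\beta=m_{\min\beta}$ and $x_\beta=x_{\min\beta}$. Then
$$|D_PK_l(x)|\le\prod_{\beta\in P}\big(h_{l,m_\beta}^{1-\theta_\beta}\,u_l^{\theta_\beta}\,h_{l,S}^{|\beta|-1}\big)(x_\beta).\tag{3.5}$$

LEMMA 3.2. *For $l<p$ and $1\le t<k-j$, we can write $N^{-t}L_tK_l=\pi_l\sum_P\lambda_PK^P$, where $\sum_P|\lambda_P|\le k$ and each $K^P$ has type $(j+t,S\cup\{l\},u_l+y_{l,S})$ at time $l$.*

PROOF. For $c=c(P)\le t$, take $K^P=(\delta/w_l)^tD_PK_l$. Since
$$N^{-t}|s(|P|,e-t)|\le d^{-2c}(d^2/N)^t\le\pi_ld^{-2c}(\delta/w_l)^t,$$
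we have $|\lambda_P|\le d^{-2c}$, and hence $\sum_P|\lambda_P|\le t+1$.

In (3.5), apply (3.1) $|\beta|-1$ times in each block, and $t-c$ more times in one block. Each application absorbs a factor $\delta/w_l$ and raises $\theta_\beta$ by $1/k$. Finally, assign the function $h_{l,l}=1$ to each variable on which $D_PK_l$ does not depend. □

Since $L_0$ is the identity, isolating the last nonzero index $t_l$ in the definition of $\mathbb T$ gives
$$\mathbb T^i_{p,e}(K)=\sum_{l<p}\sum_{t=1}^i\mathbb T^{i-t}_{l,e}(L_tK_l),\qquad i\ge1.\tag{3.6}$$
Also $|\mathbb T^0_{p,e}(K)|\le\eta_p(u)^{j/k}\le C\delta^j$. By Lemma 3.2 and induction on $i$, all these integrals converge absolutely for $i+j<k$, and
$$N^{-i}|\mathbb T^i_{p,e}(K)|\le C\delta^{i+j}.$$
A function bounded by 1 has type $(0,\{n\},0)$ at time $n$. So (1.2), with $r=2k$, yields
$$N^{-i}\|\partial^i\mathbb P_{n,q}\|\le C\delta^i,\qquad i<k.\tag{3.7}$$
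This proves Theorem 1.4 when $\delta>1$. From now on $\delta\le1$, and hence $N\ge d^2$.

3.3. *Stopping the system.* Let $\sigma$ be the first $l<n$ such that $b_0+\dots+b_l>6$. Let $B_{l,S}$ be the event that $z_{l,S}(\xi^i_l)\le1$ for all $i$, these variables being zero after extinction. For $m\le n$, let $\tau_m$ be the first $l\le m$ at which one of the following occurs:

- $X_{l,m}>1+1/d$;
- $l<m$ and $\pi_lY_{l,m}>3$;
- $l\ge1$ and $B_{l-1,m}$ fails.

These stopping times are infinite if there is no such $l$, and they are all at least 1.

For $l<m$, the increment $d(X_{l+1,m}-X_{l,m})$ is the sum of the variables $z_{l,m}(\xi_l^i)$, conditionally centered. We split it as $I_{l,m}+I'_{l,m}$, according to $z=\min(z,1)+(z-1)_+$. By (3.4),
$$\mathbb P_l(B_{l,m}^c)+N\mathbb E_l\big(z_{l,m}(\xi_l^1)-1\big)_++\mathbb E_l\big[(I'_{l,m})^2\big]\le3\varepsilon_{l,m}^k.\tag{3.8}$$
By (3.3), for $1\le t\le k$,
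$$N\mathbb E_l\,z_{l,m}(\xi^1_l)^{t+1}\le\varepsilon_{l,m}^tX_{l,m}^{1-t/k}.\tag{3.9}$$

LEMMA 3.3. *On $\{l<m\wedge\sigma\wedge\tau_m\}$, we have $\mathbb E_l\big[I_{l,m}^{2k}\exp(k|I_{l,m}|)\big]\le C\varepsilon_{l,m}^k$.*

PROOF. On this event, $X\le2$ and $\varepsilon\le C$. Put $\bar\varepsilon=\min(\varepsilon,1)$, and let $\zeta$ be one of the $N$ summands of $I$. For $r\ge2$, (3.9) gives
$$N|\mathbb E_l\zeta^r|\le2^{r+1}\varepsilon^{\min(r-1,k)}\le C2^r\bar\varepsilon^{\min(r/2,k)}.$$
The power series $\mathbb E_l\exp(xI)$ is therefore dominated, coefficient by coefficient, by
$$\exp\Big(C\sum_{r\ge2}\bar\varepsilon^{\min(r/2,k)}\frac{(2x)^r}{r!}\Big).$$
Every monomial of degree at least $2k$ in $x$ carries at least $k$ factors $\bar\varepsilon$. Taking $x=2k$, we get
$$\mathbb E_l\sum_{r\ge k}\frac{(2kI)^{2r}}{(2r)!}\le C\varepsilon^k.$$
This series dominates a constant multiple of $I^{2k}\exp(k|I|)$. □

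LEMMA 3.4. *For every $m\le n$, each of the following is at most $C\delta^k$:*

(a) $\mathbb P(\tau_m\le m\wedge\sigma)$;

(b) $\mathbb E[\rho_m^2;\ \tau_m\le m\le\sigma]$;

(c) $\mathbb P(\sigma<\infty)$;

(d) $\mathbb E\big[\min(1,d|\rho_m-1|)^{2k}\big]$.

PROOF. Fix $m$, and put $T=m\wedge\sigma$ and $T'=T\wedge\tau$. By Hölder's inequality,
$$\mathbb E\sum_{l<T}\varepsilon_l^k\le\mathbb E\Big(\sum_{l<T}\varepsilon_l\Big)^k\le6^{k-1}\,\mathbb E\sum_{l<m}\pi_lY_l\le C\delta^k.\tag{3.10}$$
Let
$$W=\sum_{l<T'}I_l,\qquad A=\sum_{l<T'}N\mathbb E_l\big(z_l(\xi_l^1)-1\big)_+.$$
Rosenthal's martingale inequality ([11], Theorem 2.12) states that
$$\mathbb EW^{2k}\le C\,\mathbb E\Big(\sum_{l<T'}\mathbb E_lI_l^2\Big)^k+C\,\mathbb E\sum_{l<T'}I_l^{2k}.$$
For $l<T'$, (3.9) gives $\mathbb E_lI_l^2\le2\varepsilon_l$. Hence Lemma 3.3, (3.8) and (3.10) imply that $\mathbb EW^{2k}+\mathbb EA\le C\delta^k$.

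(a) Outside an event of probability at most $C\delta^k$, all the events $B_l$ with $l<T$ occur, and $\pi_lY_l\le3$ for all $l<m$. In that case $d(X_{T'}-1)=W-A$, so $\tau\le T$ forces $W>1$. Markov's inequality applies.

(b) Let $D=\{\tau\le T\}$. On $D$, we have $X_\tau\le2+|I_{\tau-1}|+|I'_{\tau-1}|$. Thus
$$\mathbb E[1+X_\tau^2;D]\le C\,\mathbb P(D)+C\,\mathbb E\sum_{l<T'}\big(I_l^{2k}+(I_l')^2\big)\le C\delta^k.$$
By (3.9) and Young's inequality, $\mathbb E_l(X_{l+1}-X_l)^2\le b_lX_l+\pi_lY_l$. Since $X$ is a nonnegative martingale,
$$\mathbb E\sum_{\tau\le l<T}b_lX_l=\mathbb E\Big[X_m\sum_{\tau\le l<T}b_l\Big]\le6\,\mathbb E[X_m;D]=6\,\mathbb E[X_\tau;D].$$
Adding the conditional variances between $\tau$ and $T$ gives $\mathbb E[X_T^2;D]\le C\delta^k$. Finally, $X_T=\rho_m$ when $m\le\sigma$.

(c) If $\tau_m=\infty$, then $\rho_m\le2$. So on $\{\sigma<\infty\}$,
$$6<\sum_{m\le\sigma}b_m\le5+\sum_{m<n}\pi_m\rho_m^21_{\tau_m\le m\le\sigma}.$$
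Apply Markov's inequality and (b).

(d) By the preceding steps, $d(\rho_m-1)=W-A$ outside an event of probability at most $C\delta^k$. Moreover, $\min(1,|W-A|)^{2k}\le C(W^{2k}+A)$. □

3.4. *One sampling step.* Let $K$ have type $(j,S,u)$ at time $p$. Put
$$r=k-j,\qquad U_l=\mu_l(u_l),\qquad\Omega_l^S=\{l<\sigma\}\cap\bigcap_{m\in S}\{l<\tau_m\}.$$
The process $U$ is a nonnegative martingale with mean at most $C\delta^k$. For $l<p$, on $\Omega_l^S$ we have $\varepsilon=\varepsilon_{l,S}\le C$ and $X_{l,m}\le1+1/d$ for $m\in S$.

LEMMA 3.5. *For $l<p$, on $\Omega_l^S$,*
$$\Big|\mathbb E_l\big[\mu_{l+1}^{\otimes e}(K_{l+1});B_{l,S}\big]-\sum_{t<r}N^{-t}\mu_l^{\otimes e}(L_tK_l)\Big|\le C\varepsilon^rU_l^{j/k}.$$
*The term of index $t$ in the sum is at most $C\varepsilon^tU_l^{j/k}$ in absolute value.*

PROOF. We may assume that $\rho_l>0$. For a partition $P$ with $c=c(P)$, put
$$J_P=N^{-c}\mu_l^{\otimes e}(D_PK_l).$$
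Let $J'_P$ be the same integral with every $x_\beta$ restricted to $\{z\le1\}$. Put $\chi=\mu_l(z\le1)/\rho_l$ and $\phi_P=(N)_{|P|}N^{-|P|}$. Let $\phi^\circ_P$ be the part of $\phi_P$ of degree less than $r-c$ in $1/N$. Sorting tuples of particles by their coincidences, we see that the two quantities to be compared are
$$\sum_P\chi^{N-|P|}\phi_PJ'_P\qquad\text{and}\qquad\sum_{c(P)<r}\phi_P^\circ J_P .$$

By (3.5),
$$|J_P|\le d^{-c}\prod_{\beta\in P}\mu_l\big(h_{l,m_\beta}^{1-\theta_\beta}u_l^{\theta_\beta}z^{|\beta|-1}\big),$$
and similarly for restricted integrals. Suppose that the exponents $|\beta|-1$ are replaced by integers $0\le t_\beta\le r$ with sum $t$. By (3.3) and $(1+1/d)^d\le3$, the right-hand side is then at most
$$3\,d^{-c-t}\varepsilon^tU_l^{j/k}.\tag{3.11}$$

*Partitions with $c<r$.* The bound (3.11) gives $|J_P|\le3d^{-2c}\varepsilon^cU_l^{j/k}$. There are at most $d^{2c}$ partitions for each $c$, so (3.2) and the bound on Stirling numbers give the last assertion of the lemma.

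On $\{z(x_\beta)>1\}$, we may raise the exponent of that block by $r-c$. Summing over the blocks,
$$|J_P-J_P'|\le3d^{1-c-r}\varepsilon^rU_l^{j/k}\le3d^{-2c}\varepsilon^rU_l^{j/k}.$$
Next, $1-\chi^N\le\varepsilon^k\le C\varepsilon^r$ by (3.4). Also $|\phi_P-\phi_P^\circ|\le(d^2/N)^{r-c}\le\varepsilon^{r-c}$. These partitions therefore contribute at most $C\varepsilon^rU_l^{j/k}$ to the difference.

*Partitions with $c\ge r$.* Let $\nu$ be the number of blocks with at least two elements. On $\{z\le1\}$, exponents may be lowered. Choose $t_\beta\le\min(|\beta|-1,r)$ with sum $\max(r,\nu)$. Then (3.11) gives
$$|J'_P|\le C^\nu d^{-c-\nu}\varepsilon^rU_l^{j/k}.$$
These $\nu$ blocks contain $c+\nu$ elements in all. For fixed $\nu$, it follows that
$$\sum_Pd^{-c-\nu}\le\frac1{\nu!}\Big(\sum_{a\ge2}\frac1{a!}\Big)^\nu\le\frac1{\nu!}.$$
Summing over $\nu$ completes the proof. □

3.5. *Induction on the number of coalescences.*

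PROPOSITION 3.6. *If $K$ has type $(j,S,u)$ at time $p$, then*
$$\Big|\mathbb E\big[\mu_p^{\otimes e}(K);\Omega_p^S\big]-\sum_{i<k-j}N^{-i}\mathbb T^i_{p,e}(K)\Big|\le C\delta^k.$$

PROOF. We use downward induction on $j$. For $l<p\wedge\sigma$ and $1\le t\le r$,
$$\begin{aligned}\varepsilon_l^tU_l^{j/k}&=b_l^{t-1}\,b_l^{1-(t+j)/k}(\pi_lY_l)^{t/k}(b_lU_l)^{j/k}\\&\le C\big(\pi_lY_l+b_lU_l+b_l1_{t<r}\big).\end{aligned}\tag{3.12}$$
The martingale property of $U$ gives
$$\mathbb E\sum_{l<p\wedge\sigma}(\pi_lY_l+b_lU_l)\le C\delta^k+6\,\mathbb EU_p\le C\delta^k.\tag{3.13}$$

We first bound the loss caused by stopping. Note that $\Omega_{l+1}^S\subset\Omega_l^S\cap B_{l,S}$, and let $O_l$ be the difference of these events. The events $O_l\in\mathcal F_{l+1}$ are disjoint. By Lemma 3.4, their total probability is at most $C\delta^k$.

On $O_l$, we have $d(X_{l+1,m}-1)\le1+I_{l,m}$ for $m\in S$. With $\bar X=\max(1,\max_{m\in S}X_{l+1,m})$, it follows that
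$$\begin{aligned}|\mu_{l+1}^{\otimes e}(K_{l+1})|&\le\bar X^dU_{l+1}^{j/k}\le\bar X^{kd}+U_{l+1}\\&\le C+C\sum_{m\in S}I_{l,m}^{2k}\exp(k|I_{l,m}|)+U_{l+1}.\end{aligned}$$
We have $\sum_l\mathbb E[U_{l+1};O_l]\le\mathbb EU_p$. Lemma 3.3 and (3.10) then give
$$\sum_{l<p}\mathbb E\big[|\mu_{l+1}^{\otimes e}(K_{l+1})|;O_l\big]\le C\delta^k.$$

Now sum the increments of $\mathbb E[\mu_l^{\otimes e}(K_l);\Omega_l^S]$, using Lemma 3.5, (3.12) with $t=r$, and (3.13). Since $\Omega_0^S$ is the sure event,
$$\mathbb E\big[\mu_p^{\otimes e}(K);\Omega_p^S\big]=\eta_p^{\otimes e}(K)+\sum_{l<p}\sum_{1\le t<r}N^{-t}\,\mathbb E\big[\mu_l^{\otimes e}(L_tK_l);\Omega_l^S\big]$$
up to an error $C\delta^k$. This settles the case $j=k-1$.

For smaller $j$, replace $\Omega_l^S$ by $\Omega_l^{S\cup\{l\}}=\Omega_l^S\setminus\{\tau_l\le l\}$ in the double sum. By Lemma 3.5, (3.12), (3.13) and Lemma 3.4(a), (b), the resulting error is at most
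$$C\delta^k+C\sum_{l<p}\pi_l\,\mathbb E[1+\rho_l^2;\ \tau_l\le l<\sigma]\le C\delta^k.$$
By Lemma 3.2 and the induction hypothesis, the term of index $(l,t)$ now equals
$$\sum_{i<r-t}N^{-i-t}\mathbb T^i_{l,e}(L_tK_l)$$
up to an error $C\pi_l\delta^k$. We conclude with (3.6) and $\sum_l\pi_l\le1$. □

PROOF OF THEOREM 1.4. Let $\|F\|\le1$ and $\Psi=\rho_n^{-q}\mu_n^{\otimes q}(F)1_{\rho_n>0}$. Then $|\Psi|\le1$ and $\mathbb E\Psi=\mathbb P^N_{n,q}(F)$. The binomial formula gives
$$\Psi=\sum_{a=1}^{2k}(-1)^{a-1}\binom{2k}a\mu_n^{\otimes aq}\big(F\otimes1^{\otimes(a-1)q}\big)+(1-\rho_n^q)^{2k}\,\Psi .$$
Integrate over $\Omega_n^{\{n\}}$, whose complement has probability at most $C\delta^k$. On this event, $|1-\rho_n^q|\le3\min(1,d|\rho_n-1|)$, so Lemma 3.4(d) bounds the last term. Apply Proposition 3.6 with $j=0$ to the other terms, and use (1.2) with $r=2k$. □

**4. Expansions at a fixed horizon.** In this section, $N$ and $R$ are large integers. Constants may depend on everything except $N$ and $R$. We use a consequence of the invertibility of Vandermonde matrices: if $f(x)=\sum_{i\le j}x^i\nu_i$ has coefficients in a normed space, then
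$$\max_{i\le j}N^{-i}\|\nu_i\|\le C_j\max_{a\in[j+1]}\big\|f\big(1/(aN)\big)\big\|,\tag{4.1}$$
where $C_j$ depends only on $j$.

4.1. *Upper bounds.* For $j\ge1$, put
$$\psi_j(R)=R\sum_{l<n}\eta_l\big(\min(1,H_l/R)^{j+1}\big).$$

LEMMA 4.1. *Fix $j\ge1$ and $\Lambda\ge1$. For $R/\Lambda\le N\le\Lambda R$ and $m\le n$,*
$$\Big\|\mathbb P^N_{m,q}-\sum_{i<j}N^{-i}\partial^i_R\mathbb P_{m,q}\Big\|+\mathbb P(\rho_m<1/4)\le C\psi_j(R).$$

PROOF. By (2.2), $(\Theta_i^R/N)^i\le C\psi_j(R)$ for $i=j,j+1$. Apply Theorem 1.4 at order $j+1$ to the truncated model, and bound its term of order $j$ by Lemma 2.1. This proves the first estimate for the truncated system.

Let $\rho^R_l$ be the mass of that system, computed with the potentials $G^R$. If $\rho_l^R<1/4$, its renormalized mass is less than $1/2$. Lemma 3.4(d), which is trivial when $\delta>1$, gives $\mathbb P(\rho_l^R<1/4)\le C\psi_j(R)$.

Couple the two systems until some particle at a time $l<n$ has $H_l>R$. This occurs with probability at most
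$$\sum_{l<n}\big(\mathbb P(\rho_l^R<1/4)+4N\eta_l(H_l>R)\big)\le C\psi_j(R).$$
Both estimates therefore pass to the original system. □

PROOF OF THE UPPER BOUND IN THEOREM 1.5. We compare dyadic truncation levels, as in Campanato's characterization of Hölder spaces. Apply Lemma 4.1 with $j=k+1$ at the levels $R$ and $2R$. Since $\psi_{k+1}(2R)\le2\psi_{k+1}(R)$, (4.1) gives
$$R^{-i}\big\|\partial^i_R\mathbb P_{m,q}-\partial^i_{2R}\mathbb P_{m,q}\big\|\le C\psi_{k+1}(R),\qquad i\le k.$$
Summing over $R=2^aN$ and using Lemma 2.2, we obtain
$$\mathcal R_k(N)\le C\sum_{a\ge0}2^{ak}\psi_{k+1}(2^aN)\le C\mathcal E_k(N).$$
The last step uses $\sum_{a\ge0}2^{a(k+1)}\min(1,2^{-a}x)^{k+2}\le Cx^{k+1}\min(1,x)$. □

Dominated convergence now gives (1.3). If (ii) holds and $k<\alpha\le k+1$, integration of the tails gives $(\mathcal M_k)$ and $\mathcal E_k(N)=O(N^{-\alpha})$. So (ii) implies (i).

Let $\mathcal E_k^-$ denote $\mathcal E_k$ for the horizon $n-1$, with $\mathcal E_k^-=0$ if $n=1$. Since $\psi_{k+1}\le\mathcal E_k$, Lemma 4.1 at that horizon shows that, for $l<n$ and measurable $A\subset E_l$,
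$$\mathbb P(\xi_l^i\in A\text{ for some }i)\le4N\eta_l(A)+C\mathcal E^-_k(N).\tag{4.2}$$

4.2. *Necessity of the moment conditions.*

END OF THE PROOF OF THEOREM 1.3. Assume (i), and let $k<\alpha\le k+1$. Taking marginals, we may suppose that $q=1$. By induction on $n$, (ii) holds for $m<n$, so $\mathcal E_k^-(N)=O(N^{-\alpha})$. By (1.3) at order zero, $\nu_{0,n}=\eta_n$.

Fix $l<n$. Let $A=\{h_{l,n}>\Lambda N\}$, and let $A'$ be the set of paths that lie in $A$ at time $l$. By (i), (4.1) and (4.2),
$$\Lambda N\eta_l(A)\le\eta_l(h_{l,n};A)=\eta_n(A')\le C'N\eta_l(A)+O(N^{-\alpha}),$$
where $C'$ depends only on $k$. Choosing $\Lambda=C'+1$ gives
$$\eta_l(h_{l,n}>t)=O(t^{-\alpha-1}).\tag{4.3}$$
This proves (ii) when $\alpha$ is not an integer.

Now let $\alpha=j$ be an integer. By (4.3), $(\mathcal M_{j-1})$ holds and $\psi_{j+1}(R)=O(R^{-j})$. Comparing (i) with Lemma 4.1 at order $j+1$, and using (4.1), we find
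$$\|\partial_R^j\mathbb P_{n,1}\|=O(1).\tag{4.4}$$
Suppose that $(\mathcal M_j)$ fails. By monotone convergence,
$$V_R:=\sum_{l<n}\eta_l^R\big((h_{l,n}^R)^{j+1}\big)\longrightarrow\infty .$$

Apply Lemma 2.1 to the truncated model. Trees with at most $j$ leaves have bounded mass, and trees with $j+1$ leaves have mass $O(V_R)$. If one of the $j+1$ leaves lies below level $n$, the mass is $o(V_R)$. To see this, take $\lambda_n=1$ and $\lambda_m=V_R^{1/(j+1)}$ for $m<n$.

Up to $o(V_R)$, the only forests contributing to $\mathbb T^j_{n,e}$ thus consist of one tree with $j+1$ leaves, all at level $n$, and of trees with one leaf. Such a forest is specified by a subset of $[e]$ of size $j+1$ and a genealogy joining its elements.

Let $\Gamma_R$ be the sum, over these genealogies, of the marginal measure of one given leaf. By symmetry, it does not depend on the leaf. Distinguishing whether the subset contains 1, we get, in the truncated model and uniformly over $\|f\|\le1$,
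$$\mathbb T^j_{n,e}\big(f\otimes1^{\otimes(e-1)}\big)=\binom{e-1}j\Gamma_R(f)+\binom{e-1}{j+1}\Gamma_R(1)\,\eta_n^R(f)+o(V_R).$$
Formula (1.2) evaluates these binomial polynomials at $e=0$. Hence
$$\partial^j_R\mathbb P_{n,1}=(-1)^j\big(\Gamma_R-\Gamma_R(1)\,\eta_n^R\big)+o(V_R).$$

The genealogy in which all lines merge at once at level $l$ contributes $h^R_{l,n}(x_l)^j\,\eta_n^R(dx)$ to $\Gamma_R$. For $A_t=\{\max_{l<n}h_{l,n}(x_l)>t\}$, (2.2) therefore gives
$$\Gamma_R(A_t)\ge V_R-n(2t)^j,\qquad\Gamma_R(1)\,\eta_n^R(A_t)\le CV_R\,\eta_n(A_t),$$
with $C$ independent of $t$. Fix $t$ so large that $C\eta_n(A_t)\le1/2$. Letting $R\to\infty$ contradicts (4.4). □

4.3. *Lower bounds.*

END OF THE PROOF OF THEOREM 1.5. Taking marginals, we may suppose that $q=k+2$. Write $\mathcal R=\mathcal R_k(N)$. By induction on $n$, we have $\mathcal E^-_k(N)\le C\mathcal R$.

*Large values.* Fix $l<m\le n$, and let $A=\{h_{l,m}>8N\}$. Let $A'$ be the event that the first $k+1$ lines share their ancestor at time $l$, and that this ancestor lies in $A$. By Lemma 2.3,
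$$\sum_{j\le k}N^{-j}\partial^j\mathbb P_{m,q}(A')\ge N^{-k}\eta_l(h_{l,m}^{k+1};A)\ge8N\eta_l(A).$$
On the other hand, (4.2) gives $\mathbb P^N_{m,q}(A')\le4N\eta_l(A)+C\mathcal R$. Subtracting and summing over $l$ and $m$, we obtain
$$N^{-k}\sum_{l<n}\eta_l(H_l^{k+1};H_l>8N)\le C\mathcal R.\tag{4.5}$$

*Moderate values.* Take $R=8N$. By (4.2) and (4.5), the coupling of Lemma 4.1 fails with probability at most $C\mathcal R$. By (2.1), we also have $1-\gamma_m^R(1)\le C\mathcal R$. Set
$$v=N^{-k-1}\max_{l<m\le n}\eta_l^R\big((h^R_{l,m})^{k+2}\big),$$
and choose $(l,m)$ attaining the maximum. In the renormalized truncated system, let $\rho=\rho_m$ and $Z=\mu_m^{\otimes q}(\kappa=k+1)$. Lemma 2.3 and the coupling give
$$\mathbb E[Z\rho^{-q};\rho>0]\le C\mathcal R.$$

Keeping in (1.1) only the forest in which all lines merge at level $l$, we get $\mathbb EZ\ge v/C$. Next, apply (1.1) with $e=2q$ to $\mathbb E[Z\rho^q]$. Only forests of degree $j\ge k+1$ contribute. By Lemma 2.1 and $h^R\le16N$, each contributes at most $C(\Theta_j^R/N)^j\le Cv$. The Cauchy–Schwarz inequality now yields $v^2\le C\mathcal Rv$, so $v\le C\mathcal R$.

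Finally, the function $\varphi(x)=N\min(1,x/N)^{k+2}$ is $(k+2)$-Lipschitz and vanishes at 0. So for all $l<m\le n$,
$$\eta_l\big(\varphi(h_{l,m})\big)\le\gamma_l^R\big(\varphi(Q^R_{l,m}1)\big)+(k+2)\big(1-\gamma_m^R(1)\big)\le Cv+C\mathcal R.$$
Together with (4.5), this gives $\mathcal E_k(N)\le C\mathcal R$. □

**5. Consequences.** We close with some applications, and with the sharpness of Theorem 1.4.

- *The first-order bias.* Definition 1.2 gives
$$\partial^1\mathbb P_{n,1}(f)=-\sum_{l<n}\eta_l\big(h_{l,n}\,Q_{l,n}(f-\eta_n(f))\big).$$
By (1.3), this classical expression is the limit of $N$ times the bias as soon as second moments are finite. For $n=1$ and bounded test functions, neither the extra $\epsilon$ nor the inverse moment in [4], Theorem 2.1, is needed.

- *Examples.* Potentials that are bounded above, including indicator functions, satisfy every $(\mathcal M_k)$. Next, take independent states and $G_l(x)=\exp(\lambda x)$. For standard Gaussian states, $\Theta_k=n\exp((k+1)\lambda^2/2)$. For standard exponential states and $0<\lambda<1$, the ancestral lines have an expansion of order $k$ exactly when $(k+1)\lambda<1$.

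- *Sharpness in the horizon and the block size.* Consider the labeled model with $q\ge2k$. By (1.3), $N^k$ times the remainder in Theorem 1.4 tends to $\|\partial^k\mathbb P_{n,q}\|$. Keeping in Lemma 2.3 the forests that join $k$ disjoint pairs, we get
$$\|\partial^k\mathbb P_{n,q}\|\ge\frac{(q)_{2k}}{2^kk!}\Big(\sum_{l<n}\eta_l(h_{l,n}^2)\Big)^k\ge c_k(q^2n)^k.$$
So the order $(q^2n/N)^k$ is attained in *every* model with $\sup_{l\le m}\eta_l(h_{l,m}^{k+1})<\infty$. The dependence on $\Theta_k$ is also sharp. For independent states and indicator potentials, the sum above equals $\Theta_k$, and its terms can be any numbers at least 1.

- *Failure at order one.* Theorem 1.4 and (3.7) give $\|\mathbb P^N_{n,q}-\eta_n^{\otimes q}\|\le Cq^2\Theta_2/N$ with a universal constant. The next proposition shows that $\Theta_2$ cannot be replaced by $\Theta_1$. The range $k\ge2$ in Theorem 1.4 is therefore exact.

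PROPOSITION 5.1. *There is no constant $C$ such that $\|\mathbb P^N_{n,1}-\eta_n\|\le C\Theta_1/N$ for all models, all $n$ and all $N$.*

PROOF. Fix an integer $a\ge2$, put $n=a^4+2$, and let $c>0$. The states are $o,*,\dagger,\diamond$ and the integers $i\in[a^4]$. The law $\eta_0$ gives mass $c/N$ to each integer and the remaining mass to $o$.

Between times $i$ and $i+1$, the state $i$ moves to $*$ with probability $1/(aN)$, and to $\dagger$ otherwise. The state $*$ always moves to $\diamond$. There are no other moves. Before normalization, the potentials equal 1, except that
$$G_0(i)=N/a,\qquad G_i(i)=a^2,\qquad G_l(*)=N/a,\qquad G_l(\dagger)=0.$$
We let $N\to\infty$ and then $c\to0$, with $a$ fixed.

For $m\ge1$, the value $Q_{0,m}(1)(i)$ is $aN$ if $m=i+1$, and $N/a$ otherwise. Hence $\gamma_m(1)=1+O(c)$ and $\eta_n(\diamond)=a^3c+O(c^2)$. For $l\ge1$, the functions $h_{l,m}$ are bounded uniformly in $N$ away from $*$. Also $\gamma_l(*)=c/N$ for $2\le l<n$. Therefore
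$$\limsup_{N\to\infty}\frac{\Theta_1}N\le c\Big(a^2+\frac{a^4}{a^2}\Big)+a^4\frac c{a^2}+O(c^2)=3a^2c+O(c^2).$$

In the limit, exactly one initial particle is in an integer state with probability $a^4c+O(c^2)$, and several are with probability $O(c^2)$. Suppose that there is exactly one, in state $i$. By the law of large numbers, its descendants form a proportion tending to $1/(a+1)$ at times $1,\dots,i$.

At time $i+1$, the proportion of particles in $o$ tends to $1/(a+1)$. The number $J$ of particles in $*$ is asymptotically Poisson with mean $1/(a+1)$. The limiting proportion in $\diamond$ at time $n$ is thus
$$\frac{J/a}{J/a+1/(a+1)}\le\frac{a+1}{2a+1}\,J,$$
whose mean is less than $1/(2a)$. It follows that
$$\limsup_{N\to\infty}\mathbb P^N_{n,1}(\diamond)\le a^3c/2+O(c^2).$$
The limiting error at $\diamond$ is then at least $a^3c/2+O(c^2)$. This forces $C\ge a/6$, and $a$ is arbitrary. □
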